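\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\zk}{\mathbb Z/k\mathbb Z}
\newcommand{\spinc}{{\rm spin^c}}

\begin{document}
\title[$K$-homology with coefficients]{Geometric $K$-homology with coefficients: \\ Compact metrizable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 19K33; Secondary: 19K56, 55N07, 55N22}
\keywords{$K$-homology, $\zk$-manifolds, Steenrod homology, the Freed-Melrose index theorem}

\begin{abstract}
Deeley proved that geometric and analytic $K$-homology with coefficients in $\zk$ agree on finite CW-complexes. We compare the two theories on all compact metrizable spaces, using noncompact $\spinc$ $\zk$-manifolds whose level sets converge to the space. The map to analytic $K$-homology is always injective, and its image is the closure of the classes that come from finite-dimensional spaces. It is therefore an isomorphism for every finite-dimensional compactum and every movable compactum, though not for every compactum. We also show that the original compact cycles suffice for locally acyclic spaces with property C. Both theorems hold for integer coefficients as well.
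\end{abstract}
\maketitle

\section{Introduction}
Baum and Douglas \cite{BD} described $K$-homology by cycles $(M,E,f)$ built from closed $\spinc$ manifolds. Their map $\mu$ to Kasparov's analytic theory is an isomorphism for finite CW-complexes \cite{BHS}. Deeley \cite{Dee1,Dee2} replaced closed manifolds by $\zk$-manifolds and proved that the resulting map
$$\Phi:K^{geo}_*(X;\zk)\to K^{ana}_*(X;\zk)$$
is an isomorphism, again for finite CW-complexes. Later work allows more general coefficients \cite{Dee3,Dee4} or a group action \cite{BOOSW}, and keeps the finiteness hypothesis. The analytic theory, however, is defined for every compact metrizable space. The purpose of this paper is to carry out the comparison in that generality. We assume familiarity with geometric $K$-homology, Dirac classes (see \cite{HR}) and some elementary stable homotopy theory.

Some change to the cycles is necessary. For $X=\{0,1,\frac12,\frac13,\dots\}$ the domain of $\Phi$ is countable and its target is not. We therefore embed $X$ in a cube and use \emph{open cycles} $(W,E,f,t)$. Here $W$ is a possibly noncompact $\spinc$ $\zk$-manifold, $E$ is a vector bundle, $t$ is a proper real function, and $f$ is a map to the cube which approaches $X$ as $t\to+\infty$. The three relations of Baum and Douglas are unchanged, and they give a group $K^{open}_*(X;\zk)$. For $k\geq2$, the analytic class of an open cycle is obtained in three steps:
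\begin{enumerate}
\item A high level set of $t$ is a compact $\zk$-cycle over a small neighbourhood of $X$;
\item Rosenberg's Dirac class \cite{Ros} of this level set gives, through $\Phi$, a class in the analytic $K$-homology of the neighbourhood;
\item These classes come from a unique class over $X$.
\end{enumerate}
For integer coefficients (the case $k=0$) we take instead the boundary of the Dirac class of $W$. In both cases we obtain a map
$$\Psi:K^{open}_*(X;\zk)\to K^{ana}_*(X;\zk).$$
It extends $\Phi$, by way of the cylinders $M\times\R$ on compact cycles.

Our main result (Theorem \ref{main}) is that \emph{for every compact metrizable $X$, the map $\Psi$ is injective, and its image is the closure of the subgroup of classes pushed forward from finite-dimensional compacta}. So $\Psi$ is an isomorphism for all finite-dimensional compacta, including Cantor sets, solenoids and boundaries of hyperbolic groups. It is also an isomorphism for countable products of such spaces and for all movable compacta. For finite CW-complexes, open and compact cycles give the same group and $\Psi$ is $\Phi$. The description of the image cannot be simplified to surjectivity (see Example \ref{taylor}). A second result (Theorem \ref{compact}) concerns $\Phi$ itself, with its original cycles. It is an isomorphism whenever $X$ has property C and is locally acyclic for $K^{geo}_*(\cdot\,;\zk)$, and neither hypothesis can be omitted.

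The proofs take the theorem for finite complexes as input. Over a finite complex, geometric $K$-homology is the cokernel of $1-\beta$ on framed bordism, where $\beta$ is the Bott map. We show that this description survives for open cycles. The point is that their components may have unbounded dimension, so that a series $z+\beta z+\beta^2z+\cdots$ can be represented by a single manifold.

Several ingredients come from earlier work. Infinite cycles converging to a compactum go back to Steenrod \cite{Ste}, and the telescope that relates them to neighbourhoods is Milnor's \cite{Mil}; see \cite{Mel} for a geometric account. Kaminker and Schochet \cite{KS} recognized analytic $K$-homology as a Steenrod theory. The reduction to framed bordism is from \cite{BHS} (see also \cite{Jak}). The closest result we know is that of Emerson and Meyer \cite{EM}, whose correspondences model the $K$-homology of a possibly noncompact smooth manifold. Applied to the complement of $X$ in a sphere, their theorem describes the integral $K$-homology of a finite-dimensional $X$. The case $k=0$, $\dim X<\infty$ of Theorem \ref{main} should thus be viewed as a variant of their result. To our knowledge, the injectivity for all compacta, the determination of the image, and the extension of the $\zk$-model are new. Theorem \ref{compact} is modelled on Marde\v si\'c's comparison of singular and \v Cech homology \cite{Mar1}, and on the use of property C in \cite{Hav,AG} to recognize absolute neighbourhood retracts.

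The rest of this section reviews compact cycles. The second section contains the main results, and the last relates them to the Freed-Melrose index.

\subsection{Geometric $\zk$-cycles}
Throughout, $k=0$ or $k\geq2$. For $k\geq2$, a $\zk$-manifold is a manifold $Q$ whose collared boundary is identified with $k$ copies of a manifold $P$. We denote it by one letter, $W$, which also stands for the space obtained by gluing these $k$ copies together. Bundles, maps and $\spinc$-structures agree on the $k$ collars, and smooth functions are constant in the collar direction. Cutting and pasting are always done on $Q$ and $P$ simultaneously. See \cite[Section 1.1]{Dee2} for $\zk$-manifolds with boundary. For $k=0$, a $\zk$-manifold is a manifold without boundary and $\Phi$ means $\mu$. Components may have different dimensions.

A \emph{compact cycle} over a space $N$ is a triple $(M,E,f)$, consisting of a compact $\spinc$ $\zk$-manifold, a complex vector bundle over it, and a continuous map $M\to N$. The relations of direct sum, bordism and vector bundle modification give the $\Z/2$-graded, homotopy invariant functor
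$$h_*(N):=K^{geo}_*(N;\zk).$$
For $k\geq2$, let $C_k$ be the mapping cone of the unital inclusion $\mathbb C\to M_k$. Put $K^{ana}_p(X;\zk)=K^{-p}(C(X)\otimes C_k)$. For $k=0$ we use Kasparov's group $K_p(X)$, where $K_p(Y)=K^{-p}(C_0(Y))$ for locally compact $Y$.

\begin{theorem}\label{known}
\begin{enumerate}
\item {\rm(\cite[Theorem 6.2]{BHS}, \cite[Theorem 2.17]{Dee2})} The natural map $\Phi$, defined for all compact metrizable spaces, is an isomorphism for finite CW-complexes.
\item {\rm(\cite[Theorem 2.20]{Dee1})} For $k\geq2$ and a finite CW-complex $N$, the sequence
$$\cdots\to K^{geo}_p(N)\xrightarrow{k}K^{geo}_p(N)\to h_p(N)\to K^{geo}_{p-1}(N)\to\cdots$$
is exact. The second map regards a closed manifold as a $\zk$-manifold, and the third restricts a cycle to $P$.
\end{enumerate}
\end{theorem}

\section{Main Results}
Let $X$ be a nonempty compact metrizable space. Embed it in a cube $C=[0,1]^m$, $1\leq m\leq\infty$, with the metric $\operatorname{dist}(x,y)=\sum2^{-n}|x_n-y_n|$. Choose compact neighbourhoods $N_1\supseteq N_2\supseteq\cdots$ of $X$ with intersection $X$. We take each to be the product of a polyhedron in finitely many coordinates with the remaining intervals. Then $N_i$ has the homotopy type of a finite complex, and we identify $h_*(N_i)$ with $K^{ana}_*(N_i;\zk)$ through $\Phi$. The inclusions induce maps $\rho_i:K^{ana}_p(X;\zk)\to h_p(N_i)$.

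\subsection{Analytic $K$-homology with coefficients in $\zk$}
We need Milnor's sequence, with an explicit description of its maps. Let $\Delta(a)=(a_i-a_{i+1})_i$, where $a_{i+1}$ is pushed forward to $N_i$. Then there is an exact sequence
\begin{equation}\label{milnor}
\prod_i h_{p+1}(N_i)\xrightarrow{\Delta}\prod_i h_{p+1}(N_i)\xrightarrow{\lambda}K^{ana}_p(X;\zk)\xrightarrow{\rho}\varprojlim h_p(N_i)\to0.
\end{equation}

For $k\geq2$, the groups $K^p(X;\zk):=K_{p+1}(C(X)\otimes C_k)$ are torsion. The universal coefficient theorem \cite{RS} therefore gives a natural isomorphism
\begin{equation}\label{dual}
K^{ana}_p(X;\zk)\cong\operatorname{Hom}(K^p(X;\zk),\mathbb Q/\Z).
\end{equation}
By continuity of $K$-theory, $\rho$ is an isomorphism. The groups $h_*(N_i)$ are finite, so $\Delta$ is onto. Thus \eqref{milnor} holds with $\lambda=0$.

For $k=0$, put $Z=C\times(-\infty,\infty]$. Identify $X$ with $X\times\{\infty\}$, and let $U=Z-X$. Then $\lambda$ is the composition
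$$\prod_iK_{p+1}(N_i)=K_{p+1}\Big(\coprod_iN_i\times\{i\}\Big)\to K_{p+1}(U)\xrightarrow{\partial}K_p(X).$$
To recall why \eqref{milnor} is exact (see \cite{Mil,KS}), consider the telescope
$$\mathcal T=\big(N_1\times(-\infty,1]\big)\cup\bigcup_{i\geq2}N_i\times[i-1,i].$$
Lowering the last coordinate contracts $C_0(\mathcal T\cup X)$, so $\partial:K_{p+1}(\mathcal T)\to K_p(X)$ is an isomorphism. The long exact sequence of the pair $(\mathcal T,\coprod N_i\times\{i\})$ now yields \eqref{milnor}.

\begin{define}
We topologize $K^{ana}_p(X;\zk)$ by taking the subgroups $\ker\rho_i$ as a base of neighbourhoods of $0$. We let $K^{fin}_p(X;\zk)$ be the set of classes $g_*y$, where $Y$ is a finite-dimensional compact metrizable space, $g:Y\to X$ is continuous, and $y\in K^{ana}_p(Y;\zk)$.
\end{define}
Disjoint unions show that $K^{fin}_p(X;\zk)$ is a subgroup. The topology is independent of our choices, because any map from $X$ to a finite complex extends over some $N_i$. For $k\geq2$ it is the profinite topology given by \eqref{dual}.

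\subsection{Open $\zk$-cycles}
\begin{define}
An \emph{open cycle} of degree $p$ over $X$ is a quadruple $(W,E,f,t)$, where
\begin{enumerate}
\item $W$ is a second countable $\spinc$ $\zk$-manifold, not necessarily compact, whose components have dimensions congruent to $p+1$ modulo $2$;
\item $E$ is a complex vector bundle over $W$;
\item $t:W\to\R$ is a proper smooth function;
\item $f:W\to C$ is continuous, and $\operatorname{dist}(f(w),X)\to0$ as $t(w)\to+\infty$.
\end{enumerate}
A bordism consists of the same data on a $\zk$-manifold with boundary. Direct sum and vector bundle modification are defined as for compact cycles; in a modification, $f$ and $t$ are pulled back to the sphere bundle. The dimensions of manifolds and ranks of bundles are locally constant, but need not be bounded. The group $K^{open}_p(X;\zk)$ is the set of open cycles of degree $p$ modulo these three relations, under disjoint union.
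\end{define}
As usual, the opposite $\spinc$-structure gives inverses. We will use two elementary bordisms.
\begin{enumerate}
\item[(B1)] If $t$ is bounded above, the cycle bounds $W\times[0,\infty)$, equipped with the proper function $(w,u)\mapsto t(w)-u$.
\item[(B2)] If $\operatorname{dist}(f(w),f'(w))\to0$ as $t(w)\to+\infty$, the linear homotopy is a bordism from $(W,E,f,t)$ to $(W,E,f',t)$.
\end{enumerate}
A map $g:X\to X'$ extends to a map $\bar g$ between the ambient cubes, and we put $g_*(W,E,f,t)=(W,E,\bar gf,t)$. By (B2), the class of this cycle does not depend on $\bar g$. Hence $K^{open}_*(\cdot\,;\zk)$ is a functor, and it is independent of the embedding up to canonical isomorphism.

Let $z$ be an open cycle and $s$ a regular value of $t$. We write $z_s$ for the compact cycle on $t^{-1}(s)$, oriented as the boundary of $\{t\leq s\}$. Given $i$, we have $f(\{t\geq s\})\subseteq N_i$ for all large $s$. For such $s$, the class of $z_s$ in $h_p(N_i)$ is independent of $s$, since $t^{-1}[s,s']$ is a bordism. Passing to level sets respects each of the three relations, so we obtain
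$$\sigma:K^{open}_p(X;\zk)\to\varprojlim h_p(N_i).$$

There are two ways to make open cycles from compact ones. The cylinder $M\times\R$, with $t$ the projection and with level set $M$, defines a natural map
$$j:K^{geo}_p(X;\zk)\to K^{open}_p(X;\zk).$$
Also, if $c_i$ is a compact cycle of degree $p+1$ over $N_i$ for each $i$, we let $\kappa(c)$ be the disjoint union of the $c_i$, with $t=i$ on $c_i$.

\subsection{Framed cycles}
Here ``framed'' means stably framed. Let $\K=\Z\times BU$. For any space $N$, let $\Omega_d(N)$ be the bordism group of compact framed $d$-dimensional $\zk$-manifolds $M$ with a map $(f,\xi):M\to N\times\K$. This is a homology theory in $N$, and for $k\geq2$ it has a Bockstein sequence \cite{Baa}. Put
$$\Omega_{[p]}(N)=\bigoplus_{d\equiv p\ (2)}\Omega_d(N).$$

Write $\xi=[E]-[E']$ and define $q(M,\xi,f)=[M,E,f]-[M,E',f]\in h_d(N)$. Let $H$ be the line bundle on $S^2$ that occurs in modification by $\R^2$. Give $S^2$ its bounding framing, and fix a map $\K\wedge S^2\to\K$ representing multiplication by the Bott class $[H]-1$. The product with $S^2$ then defines $\beta:\Omega_d(N)\to\Omega_{d+2}(N)$. The cycle $(M\times S^2,E\boxtimes H)$ is a modification of $(M,E)$, and $(M\times S^2,E\boxtimes1)$ bounds. Hence $q\beta=q$.

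\begin{lemma}\label{colim}
For every space $N$, the map $q$ identifies $h_p(N)$ with $\varinjlim_\beta\Omega_{p+2r}(N)$. In particular $h_*$ is a homology theory, and the sequence
$$0\to\Omega_{[p]}(N)\xrightarrow{1-\beta}\Omega_{[p]}(N)\xrightarrow{q}h_p(N)\to0$$
is exact.
\end{lemma}
\begin{proof}
Suppose first that $N$ is a finite complex. For $k=0$, the identification is proved in \cite[Section 6]{BHS}. For $k\geq2$, the Bockstein sequences of framed bordism commute with $\beta$. Their direct limit is exact, and $q$ maps it to the sequence in Theorem \ref{known}(2). The Five Lemma applies.

For general $N$, consider the assignment $(M,E,f)\mapsto f_*q^{-1}[M,E,{\rm id}_M]$. Each elementary relation already holds over a finite complex mapping to $N$, namely $M$ or the bordism. So by naturality the assignment is well defined, and it is inverse to $q$. The displayed sequence is the standard presentation of a direct limit.
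\end{proof}

\begin{lemma}\label{section}
Let $m<\infty$. For all sufficiently large $d$, the map $q:\Omega_d(N)\to h_d(N)$ has a right inverse which is natural for finite complexes $N$ of dimension at most $m$.
\end{lemma}
\begin{proof}
Let $r=m+2$, and let $\K_r$ be the $(2r-1)$-connected cover of $\K$. It is the zeroth space of the spectrum $\Sigma^{2r}ku$. Let $R_d(N)$ be the kernel of the projection from the framed $\zk$-bordism of $N\times\K_r$ to that of $N$. Consider the natural composition
\begin{equation}\label{comp}
R_d(N)\to\Omega_d(N)\xrightarrow{q}h_d(N).
\end{equation}

Take $k=0$. By the Pontryagin--Thom construction, $\Omega_d(N)=\pi^s_d(N_+)\oplus\pi^s_d(N_+\wedge\K)$. The map $\beta$ kills the first summand, and on the second it is induced by the structure map of $KU$. So by Lemma \ref{colim}, the composition \eqref{comp} is obtained by applying $\pi_d(N_+\wedge-)$ to
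$$\Sigma^\infty\K_r\to\Sigma^{2r}ku\to KU.$$
By Freudenthal's theorem, the fibre of the first map has no homotopy in degrees $\leq4r-2$. The cofibre of the second has no homotopy in degrees $>2r-2$. Since the cells of $N$ have dimension at most $m$, \eqref{comp} is an isomorphism for $2r+m\leq d\leq4r-2$.

For $k\geq2$, the Bockstein sequences and the Five Lemma show that \eqref{comp} is an isomorphism for $2r+m+1\leq d\leq4r-2$. This range contains both parities. Inverting \eqref{comp} gives a natural right inverse of $q$ in these degrees, and composing with powers of $\beta$ gives one in all larger degrees.
\end{proof}

Now let $\Omega^{open}_p(X)$ be the bordism group of \emph{framed open cycles} $(W,\xi,f,t)$ of degree $p$. These are defined like open cycles, except that $W$ is framed and $E$ is replaced by a map $\xi:W\to\K$. Each component of $W$, or of a bordism, is a finite-dimensional CW-complex. Hence $\xi$ is a difference of vector bundles, uniquely up to stable isomorphism. The constructions above therefore give homomorphisms
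\begin{align*}
q&:\Omega^{open}_p(X)\to K^{open}_p(X;\zk),&\sigma&:\Omega^{open}_p(X)\to\varprojlim\Omega_{[p]}(N_i),\\
\beta&:\Omega^{open}_p(X)\to\Omega^{open}_p(X),&\kappa&:\prod_i\Omega_{[p+1]}(N_i)\to\Omega^{open}_p(X).
\end{align*}
The map $\sigma$ takes values in the direct sums because level sets are compact. We have $q\beta=q$ as before. Moreover, $\sigma$ commutes with $q$ and $\beta$, and $\kappa$ commutes with $\beta$.

\begin{prop}\label{open}
\begin{enumerate}
\item The map $q:\Omega^{open}_p(X)\to K^{open}_p(X;\zk)$ is onto.
\item The map $\sigma$ is onto $\varprojlim\Omega_{[p]}(N_i)$. Each element of $\varprojlim\Omega_d(N_i)$ is the image of a cycle all of whose components have dimension $d+1$.
\item The kernel of $\sigma$ is contained in the image of $\kappa$.
\item We have $\kappa\Delta=0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) On each component of $W$, choose a bundle $\nu$ of even rank with $TW\oplus\nu$ trivial. This is possible because the component is finite-dimensional. Give $\nu$ the $\spinc$-structure for which the sum has the trivial one. The modification by $\nu$ lives on $S(\nu\oplus1)$. Its stable tangent bundle is the pullback of $TW\oplus\nu\oplus1$, so it has a framing that induces its $\spinc$-structure.

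(2) Let $M_i$ represent the $i$th coordinate of the given element. Choose a compact framed bordism $W_i$ over $N_i\times\K$ from $M_i$ to $M_{i+1}$. Choose also a smooth function $t:W_i\to[i,i+1]$ that has the two ends as the regular level sets $t^{-1}(i)$ and $t^{-1}(i+1)$, and is linear on their collars. Then
$$(M_1\times(-\infty,1])\cup W_1\cup W_2\cup\cdots$$
is a framed open cycle with level sets $M_i$. If every $M_i$ has dimension $d$, we can take every $W_i$ of dimension $d+1$.

(3) Suppose $\sigma(z)=0$. Choose regular values $s_i$ with $s_{i+1}>s_i+2$ and $f(\{t\geq s_i-1\})\subseteq N_i$. Each $z_{s_i}$ bounds a compact framed $V_i$ over $N_i\times\K$. Identify a thin neighbourhood of $t^{-1}(s_i)$ with $z_{s_i}\times[-1,1]$. After a homotopy in $N_i\times\K$, the map $(f,\xi)$ is constant along the second factor.

For every $i$, attach $V_i\times[-1,1]$ to $W\times[0,1]$ along this neighbourhood in $W\times\{1\}$, and round the corners. Extend $t$ over the attached piece with values in $[s_i-1,s_i+1]$. The result is a bordism of open cycles. Its other end is the disjoint union of a cycle on which $t$ is bounded above and the compact cycles
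$$c_i=V_i\cup t^{-1}[s_i,s_{i+1}]\cup(-V_{i+1}),$$
where $c_i$ lies over $N_i$. The first cycle bounds by (B1). On each $c_i$, deform $t$ linearly to the constant $i$. This homotopy is proper, because both $s_i$ and $i$ tend to infinity. Hence $z=\kappa(c)$.

(4) The cycle $\kappa(\Delta e)$ consists of the $e_i$ at height $i$ and the opposites of the $e_{i+1}$ at height $i$. The cylinders $e_{i+1}\times[i,i+1]$ cancel everything except $e_1$ at height $1$. This last cycle bounds by (B1).
\end{proof}

\subsection{Map between geometric and analytic $K$-homology with coefficients}
\begin{define}
Let $z=(W,E,f,t)$ be an open cycle of degree $p$. For $k\geq2$, put $\Psi(z)=\rho^{-1}\sigma(z)$. For $k=0$, note that the map $F=(f,t):W\to U$ is proper, and put
$$\Psi(z)=\partial F_*[D_E]\in K_p(X).$$
Here $[D_E]\in K_{p+1}(W)$ is the class of the Dirac operator twisted by $E$. It is defined one component at a time, since $K_{p+1}(W)$ is the product of the groups of the components.
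\end{define}

\begin{prop}\label{psi}
The map $\Psi:K^{open}_p(X;\zk)\to K^{ana}_p(X;\zk)$ is a well-defined natural homomorphism. It satisfies
$$\rho\Psi=\sigma,\qquad\Psi(\kappa(c))=\lambda(([c_i])_i),\qquad\Psi j=\Phi.$$
\end{prop}
\begin{proof}
For $k\geq2$, this follows from the properties of $\sigma$, the naturality of $\Phi$, and the fact that $\rho$ is an isomorphism. In the second formula both sides vanish, since the level sets of $\kappa(c)$ at non-integer heights are empty.

Let $k=0$. We use two facts, valid without compactness \cite[Theorem 3.5]{BHS}. Dirac classes restrict to Dirac classes on open subsets. The connecting map sends the Dirac class of the interior of a manifold to the Dirac class of its boundary.

The direct sum relation is clear. If $W=\partial\overline W$, the second fact and exactness show that $[D_E]$ vanishes in $K_{p+1}(\overline W)$. The map $F_*$ factors through this group, so $\Psi$ respects bordism.

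Let $\pi:W'\to W$ be the sphere bundle of a modification, and let $E'$ be the modified bundle. By functoriality of wrong-way maps \cite[Section 2]{CS}, the Dirac class of $W'$ is the Kasparov product of the class of the fibrewise Dirac operators with the Dirac class of $W$. Twist the fibrewise operators by the dual half-spinor bundle used in the modification. They then have trivial one-dimensional kernel bundle and zero cokernel \cite[Proposition 3.11 and Section 4]{BHS}. Thus $\pi_*[D_{E'}]=[D_E]$, and $\Psi$ respects modification. Naturality in $X$ follows from naturality of $\partial$.

Let $s$ be a regular value with $f(\{t\geq s\})\subseteq N_i$, and put $Z_s=N_i\times[s,\infty]$. Then $F^{-1}(Z-Z_s)=\{t<s\}$. Apply naturality of $\partial$ to the proper maps of pairs
$$(Z,X)\longrightarrow(Z,Z_s)\xleftarrow{\ F\ }(\{t\leq s\},\{t=s\}).$$
By the two facts above, the image of $\Psi(z)$ in $K_p(Z_s)=K_p(N_i)$ is $\mu(z_s)$. This proves the first formula. The second is the definition of $\lambda$. The third follows in the same way as the first, using the map of pairs $(M\times(-\infty,\infty],M\times\{\infty\})\to(Z,X)$.
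\end{proof}

Write $L_d=\varprojlim_i\Omega_d(N_i)$. The next lemma identifies the classes that arise in a single dimension.

\begin{lemma}\label{fin}
We have $\rho(K^{fin}_p(X;\zk))=\bigcup_{d\equiv p\ (2)}q(L_d)$.
\end{lemma}
\begin{proof}
Let $g:Y\to X$ with $Y$ finite-dimensional, and let $y\in K^{ana}_p(Y;\zk)$. Embed $Y$ in a finite-dimensional cube, so that its polyhedral neighbourhoods have bounded dimension. For large $d\equiv p$, Lemma \ref{section} lifts $\rho(y)$ to the inverse limit of the groups $\Omega_d$ of these neighbourhoods. An extension of $g$ to the cubes carries this lift to an element $x\in L_d$ with $q(x)=\rho(g_*y)$.

Conversely, let $x\in L_d$. By Proposition \ref{open}(2), $x=\sigma(z)$ for some $z=(W,\xi,f,t)$ with $\dim W=d+1$. Let $\check W$ be the Stone--\v Cech compactification of $W$. Let $R\subseteq\check W$ be the closed set on which the extension of $t$ equals $+\infty$. If $R$ is empty then $x=0$, so assume it is not. We have $\dim R\leq\dim\check W=d+1$, and the extension of $f$ maps $R$ into $X$.

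By Marde\v si\'c's factorization theorem \cite{Mar2}, this map $R\to X$ is a composition $R\xrightarrow{u}Y\xrightarrow{g}X$, where $Y$ is compact metrizable and $\dim Y\leq\dim R$. Embed $Y$ in a cube $C'$. Extend $u$ to a map $\check W\to C'$, and let $f'$ be its restriction to $W$. The functions $\operatorname{dist}(f',Y)$ and $\operatorname{dist}(\bar gf',f)$ extend continuously to $\check W$ and vanish on $R$. They therefore tend to $0$ as $t\to+\infty$. So $z'=(W,\xi,f',t)$ is a framed open cycle over $Y$, and $g_*qz'=qz$ by (B2). Finally, $q(x)=\rho\Psi(qz)=\rho(g_*\Psi(qz'))$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a compact metrizable space, and let $k=0$ or $k\geq2$. Then
$$\Psi:K^{open}_*(X;\zk)\to K^{ana}_*(X;\zk)$$
is injective, and its image is the closure of $K^{fin}_*(X;\zk)$.
\end{theorem}
\begin{proof}
We begin with injectivity. By Proposition \ref{open}(1), it suffices to consider $z\in\Omega^{open}_p(X)$ with $\Psi(qz)=0$ and to show that $qz=0$.

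We have $q\sigma(z)=\rho\Psi(qz)=0$. By Lemma \ref{colim}, the $i$th coordinate of $\sigma(z)$ equals $(1-\beta)y_i$ for a unique $y_i\in\Omega_{[p]}(N_i)$. Uniqueness implies that the $y_i$ are compatible. By Proposition \ref{open}(2), they are the coordinates of $\sigma(y)$ for some $y\in\Omega^{open}_p(X)$. Proposition \ref{open}(3) now gives
$$z-(1-\beta)y=\kappa(c)\quad\text{for some }c\in\prod_i\Omega_{[p+1]}(N_i).$$
Apply $\Psi q$ to this equation. Since $q\beta=q$, Proposition \ref{psi} yields $\lambda(qc)=0$. By \eqref{milnor} and the surjectivity of $q$ on each $N_i$, we have $qc=\Delta(qe)$ for some $e\in\prod_i\Omega_{[p+1]}(N_i)$. Applying Lemma \ref{colim} in each coordinate, we can write $c=\Delta e+(1-\beta)e'$. By Proposition \ref{open}(4),
$$z=(1-\beta)(y+\kappa(e')).$$
Hence $qz=0$.

We turn to the image. Let $a=\Psi(qz)$, and write $x^{(d)}\in L_d$ for the part of $\sigma(z)$ of dimension $d$. Fix $i$. Only finitely many $x^{(d)}$ have nonzero $i$th coordinate. By Lemma \ref{fin}, $q$ sends their sum to $\rho(a')$ for some $a'\in K^{fin}_p(X;\zk)$. Then $\rho_i(a')=\rho_i(a)$. Since $i$ was arbitrary, $a$ lies in the closure.

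Conversely, let $a$ lie in the closure. Put $a_0=0$, and for $n\geq1$ choose $a_n\in K^{fin}_p(X;\zk)$ with $\rho_n(a_n)=\rho_n(a)$. By Lemma \ref{fin}, $\rho(a_n-a_{n-1})=q(x_n)$ for some $x_n\in L_{d_n}$. For $n\geq2$, the $(n-1)$st coordinate of $x_n$ is killed by $q$. By Lemma \ref{colim}, it is killed by a power of $\beta$. We may apply this power to $x_n$ without changing $q(x_n)$, and so assume that the first $n-1$ coordinates of $x_n$ vanish.

The sum $x=\sum_nx_n$ is now finite in each coordinate. It defines an element of $\varprojlim\Omega_{[p]}(N_i)$ with $q(x)=\rho(a)$. Choose $z$ with $\sigma(z)=x$. Then $a-\Psi(qz)$ lies in $\ker\rho=\operatorname{im}\lambda$. This subgroup is contained in the image of $\Psi$, by Proposition \ref{psi}. Hence so is $a$.
\end{proof}

Recall that $X$ is \emph{movable} if for each $i$ there is $i'\geq i$ with the following property: for every $l\geq i$, the inclusion $N_{i'}\to N_i$ is homotopic to a map into $N_l$.

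\begin{cor}\label{iso}
The map $\Psi$ is an isomorphism if $X$ is finite-dimensional, a countable product of finite-dimensional compacta, or movable. If $X$ is a finite CW-complex, then $j$ is an isomorphism which identifies $\Psi$ with $\Phi$.
\end{cor}
\begin{proof}
We must show that $K^{fin}_*(X;\zk)$ is dense. If $X$ is finite-dimensional, it is the whole group.

If $X$ is a product, let $r_n:X\to X$ replace all coordinates after the $n$th by base points. These maps factor through finite-dimensional spaces and converge uniformly to the identity. Hence $\rho_i(r_{n*}a)=\rho_i(a)$ for large $n$.

If $X$ is movable, then each tower $(\Omega_d(N_l))_l$ satisfies the Mittag-Leffler condition. Given $a$ and $i$, write $\rho_{i'}(a)=q(y)$ with $y\in\Omega_d(N_{i'})$. The image of $y$ in $\Omega_d(N_i)$ comes from every $\Omega_d(N_l)$, so it lifts to $L_d$. Now apply Lemma \ref{fin}.

The last assertion follows from $\Psi j=\Phi$ and Theorem \ref{known}(1).
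\end{proof}

For finite coefficients, the cokernel of $\Psi$ can be expressed in terms of $K$-theory. Let $Ph^p(X;\zk)\subseteq K^p(X;\zk)$ be the subgroup of classes that pull back to zero under every map from a finite-dimensional compact metrizable space.

\begin{cor}
For $k\geq2$ and every compact metrizable $X$, there is a natural exact sequence
$$0\to K^{open}_p(X;\zk)\xrightarrow{\Psi}K^{ana}_p(X;\zk)\to\operatorname{Hom}(Ph^p(X;\zk),\mathbb Q/\Z)\to0.$$
In particular, $\Psi$ is an isomorphism if and only if $Ph^*(X;\zk)=0$.
\end{cor}
\begin{proof}
Under \eqref{dual}, the annihilator of $K^{fin}_p(X;\zk)$ is $Ph^p(X;\zk)$. By Pontryagin duality, the closure of $K^{fin}_p(X;\zk)$ is the annihilator of $Ph^p(X;\zk)$.
\end{proof}

\begin{ex}\label{taylor}
Let $\ell$ be a prime dividing $k$ (any prime if $k=0$), and let $B=S^n\cup_\ell e^{n+1}$ with $n$ large. Adams \cite[Theorem 1.7 and Section 12]{Ada} constructed a map $\Sigma^rB\to B$, with $r>0$, that induces an isomorphism in $K$-theory. As in \cite{Tay}, put
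$$X=\varprojlim(B\leftarrow\Sigma^rB\leftarrow\Sigma^{2r}B\leftarrow\cdots).$$
The projection $\pi:X\to B$ is an isomorphism on $K$-theory, and hence on $K^{ana}_*(\cdot\,;\zk)$. If $g:Y\to X$ with $Y$ finite-dimensional, then $\pi g$ factors through arbitrarily highly connected complexes, so it is null-homotopic. Since $\pi_*$ is continuous and its target is discrete, the closure of $K^{fin}_*(X;\zk)$ contains only the classes coming from a point. The cokernel of $\Psi$ is thus the reduced $K$-homology of $B$ with coefficients in $\zk$, which is nonzero.
\end{ex}

\subsection{Compact cycles}
We now return to $\Phi$. Let $\tilde h_*(S)$ be the kernel of $h_*(S)\to h_*(pt)$. We call $X$ \emph{locally acyclic} if every neighbourhood $O$ of a point contains a neighbourhood $O'$ of that point for which $\tilde h_*(O')\to\tilde h_*(O)$ is zero.

The space $X$ has \emph{property C} if, for every sequence of open covers $\mathcal U_1,\mathcal U_2,\dots$, there are families $\mathcal V_l$ of pairwise disjoint open sets such that $\mathcal V_l$ refines $\mathcal U_l$ and the families together cover $X$. Every compactum that is a countable union of finite-dimensional subspaces has property C \cite{AG}. Finite CW-complexes satisfy both conditions.

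\begin{theorem}\label{compact}
Let $X$ be a locally acyclic compact metrizable space with property C, and let $k=0$ or $k\geq2$. Then $\Phi:K^{geo}_*(X;\zk)\to K^{ana}_*(X;\zk)$ is an isomorphism, and so is $j$.
\end{theorem}
\begin{proof}
Fix $i$, and choose $\epsilon_1>0$ so that $N_i$ contains the closed $4\epsilon_1$-neighbourhood of $X$. By local acyclicity and Lebesgue's lemma, we can choose $\epsilon_1>\epsilon_2>\cdots$ with the following property. Every nonempty $S\subseteq X$ of diameter at most $3\epsilon_{a+1}$ lies in a set $T\subseteq X$ of diameter at most $\epsilon_a$ for which $\tilde h_*(S)\to\tilde h_*(T)$ is zero.

By property C and compactness, there is a finite open cover $\mathcal V_1\sqcup\dots\sqcup\mathcal V_n$ of $X$ in which $\mathcal V_l$ consists of disjoint nonempty sets of diameter at most $\epsilon_{l(l+1)/2+1}$. Let $\Gamma$ be its nerve. For a simplex $\tau$, let $V_\tau$ be the corresponding intersection. Let $l$ be the largest index for which $\tau$ has a vertex in $\mathcal V_l$, and put
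$$a(\tau)=l(l-1)/2+\dim\tau+1.$$
The vertices of $\tau$ belong to different families, so $\dim\tau<l$ and $a(\tau)\leq l(l+1)/2$. It follows that $V_\tau$ has diameter at most $\epsilon_{a(\tau)+1}$, and that $a$ is strictly smaller on proper faces of $\tau$.

By descending induction on $a(\tau)$, we choose sets $T_\tau\supseteq V_\tau$ of diameter at most $\epsilon_{a(\tau)}$. Suppose they have been chosen for the simplices that properly contain $\tau$, and put
$$S_\tau=V_\tau\cup\bigcup_{\tau'\supsetneq\tau}T_{\tau'}.$$
Each $T_{\tau'}$ in this union meets $V_\tau$, so $S_\tau$ has diameter at most $3\epsilon_{a(\tau)+1}$. Choose $T_\tau\supseteq S_\tau$ of the required diameter so that $\tilde h_*(S_\tau)\to\tilde h_*(T_\tau)$ is zero.

Let $A=(A_\tau)$ be any family of nonempty subsets of $X$ with $A_{\tau'}\subseteq A_\tau$ for $\tau\subseteq\tau'$. Write $|A|$ for the space obtained by gluing the products $A_\tau\times\tau$ along faces. It has projections $\pi_X$ and $\pi_\Gamma$ to $X$ and $\Gamma$. Let $D_*(A)$ be the relative $h$-homology of the map $\pi_\Gamma$. Let $D^a_*(A)$ be the same group for the part of $|A|$ over the subcomplex $\{\tau:a(\tau)\leq a\}$. Attaching simplices gives exact sequences, natural in $A$,
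\begin{equation}\label{filt}
D^{a-1}_*(A)\to D^a_*(A)\to\bigoplus_{a(\tau)=a}\tilde h_{*-\dim\tau-1}(A_\tau).
\end{equation}

We interpolate between $V$ and $T$ by the families
$$T^a_\tau=V_\tau\cup\bigcup\{T_{\tau'}:\tau'\supseteq\tau,\ a(\tau')\geq a\}.$$
Then $T^a=V$ for large $a$, and $T^1=T$. If $a(\tau)=a$, the inclusion $T^{a+1}_\tau\subseteq T^a_\tau$ is $S_\tau\subseteq T_\tau$. So by \eqref{filt}, the image of $D^a_*(T^{a+1})$ in $D^a_*(T^a)$ comes from $D^{a-1}_*(T^a)$. Since $D^0_*=0$, descending induction shows that $D_*(V)\to D_*(T)$ is zero.

Comparing the long exact sequences of $|V|\to\Gamma$ and $|T|\to\Gamma$ now gives two conclusions. First, $h_*(|T|)\to h_*(\Gamma)$ is onto. Second, the kernel of $h_*(|V|)\to h_*(\Gamma)$ maps to zero in $h_*(|T|)$. The projection $|V|\to X$ is a homotopy equivalence \cite[Proposition 4.1]{Seg}, and it factors through $|T|$. So that kernel is zero. Equivalently, the map $\phi:X\to\Gamma$ given by a partition of unity is injective on $h_*$.

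Let $\psi:\Gamma\to N_i$ be affine on simplices and send each vertex to a point of the corresponding open set. On $|T|$, the maps $\psi\pi_\Gamma$ and $\pi_X$ are $2\epsilon_1$-close, and hence linearly homotopic in $N_i$. By the first conclusion, $\psi_*h_*(\Gamma)$ is contained in the image of $h_*(X)$.

For large $l$, the map $\phi$ extends over $N_l$. For larger $l$ still, $\psi\phi$ is $2\epsilon_1$-close to the inclusion $N_l\to N_i$ and linearly homotopic to it in $N_i$. For such $l$, the map $h_*(X)\to h_*(N_l)$ is injective, and $h_*(N_l)$ has the same image in $h_*(N_i)$ as $h_*(X)$.

Since $i$ was arbitrary, $\rho\Phi:h_*(X)\to\varprojlim h_*(N_i)$ is an isomorphism, and the tower satisfies the Mittag-Leffler condition. So $\Delta$ is onto, $\rho$ is an isomorphism by \eqref{milnor}, and $\Phi$ is an isomorphism. The same then holds for $j$, because $\Psi j=\Phi$ and $\Psi$ is injective.
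\end{proof}

\begin{ex}
Let $k\geq2$. Theorem \ref{compact} applies to spaces that are not dominated by any finite complex. Choose $n>1$ prime to $k$. Let $X_l$ be the wedge of the spaces $S^r\cup_ne^{r+1}$, $r\geq l$, with diameters tending to zero. Then $X_l$ is $(l-1)$-connected \cite{EK}. Splitting off finitely many summands shows that its reduced singular homology with coefficients in $\zk$ vanishes, so $\tilde h_*(X_l)=0$. The wedge point of $X_2$ has a base of neighbourhoods that deformation retract onto the spaces $X_l$. Thus $X_2$ is locally acyclic. It has property C, and it has integral homology in infinitely many degrees.

Neither hypothesis of the theorem can be omitted. The convergent sequence in the Introduction has property C. Borsuk \cite{Bor} constructed a locally contractible compactum $X$ that retracts onto spheres of all dimensions. These spheres give infinitely many distinct classes in the profinite group $K^{ana}_0(X;\zk)$, which is therefore uncountable. By local contractibility, sufficiently close maps from a given finite complex to $X$ are homotopic. Hence $K^{geo}_0(X;\zk)$ is countable.
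\end{ex}

\section{Connection with the Freed-Melrose Index Theorem}
Let $k\geq2$. The Kasparov product gives a pairing
$$K^0(X)\times K^{ana}_0(X;\zk)\to K^{ana}_0(pt;\zk)=\zk.$$
For a finite complex and a compact cycle, this pairing is the Freed-Melrose index \cite{FM} of the twisted Dirac operator \cite[Section 3]{Dee2}. For general $X$, any vector bundle $V$ over $X$ extends over some $N_i$. Naturality of the pairing and the formula $\rho\Psi=\sigma$ then give
\begin{equation}\label{index}
\langle[V],\Psi(W,E,f,t)\rangle=\operatorname{ind}^{FM}\big(D^{\,t^{-1}(s)}_{E\otimes f^*V}\big)
\end{equation}
for all sufficiently large regular values $s$.

\begin{cor}
Suppose that $Ph^0(X;\zk)=0$; for example, let $X$ be any of the spaces in Corollary \ref{iso}. Then for every homomorphism $\chi:K^0(X)\to\zk$ there is a single open cycle such that, for every vector bundle $V$, the index in \eqref{index} equals $\chi([V])$.
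\end{cor}
\begin{proof}
The product with $K_1(C_k)=\zk$ embeds $K^0(X)\otimes\zk$ in $K^0(X;\zk)$. Under \eqref{dual}, the pairing is given by restricting characters to this subgroup. Characters extend, so $\chi$ is the pairing with some analytic class. That class lies in the image of $\Psi$, since $Ph^0(X;\zk)=0$.
\end{proof}

\end{document}
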